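\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title[Quadratic systems with two invariant curves]
{Quadratic systems with two invariant algebraic curves have no limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a planar quadratic system with two different real irreducible invariant algebraic curves has no limit cycles. Nothing is assumed about the degrees or the singularities of the curves, or about the critical points of the system. As a consequence, a quadratic system with an algebraic limit cycle has exactly one irreducible invariant algebraic curve and has no Liouvillian first integral. The non existence result extends to generalized invariant curves given by a polynomial times the exponential of a polynomial. We show by an example that it fails for generalized invariant curves of any finite class of differentiability.
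\end{abstract}

\maketitle

\section{Introduction}

The maximum number of limit cycles of a real quadratic system (QS)
\begin{equation}\label{eq:qs}
\dot x=P(x,y),\quad \dot y=Q(x,y),\qquad \deg P,\ \deg Q\le 2,
\end{equation}
is unknown, and much of the classical theory (\cite{Cop,Ye}) concerns subfamilies with some extra structure. The presence of invariant algebraic curves is one such structure. Let $\X=P\partial_x+Q\partial_y$. A non constant polynomial $f$ defines an {\it invariant algebraic curve} if $\X f=kf$ for some polynomial $k$, its {\it cofactor}, which has degree at most one. We call the curve {\it real irreducible} if $f$ is irreducible in $\R[x,y]$. Its set of real points may be finite or empty.

A QS with one such curve can have a limit cycle, on the curve or outside it. For two curves, the model result is Bautin's theorem that Lotka--Volterra QS have no limit cycles, see \cite{Bau}. Gasull and Giacomini \cite[Cor.~1.5]{GaG} proved that a QS with two irreducible invariant curves of degrees $d_1$ and $d_2$ has at most $2([d_1/2]+[d_2/2])+2$ limit cycles, and they recorded the belief that there are in fact none. It is also known that the two curves cannot {\it both} contain a limit cycle. This is due to Chavarriga, Garc\'{\i}a and Sorolla \cite{CGS,Sor} for non nested cycles, and to Cao and Llibre \cite{CaL} for nested ones. These results leave open the existence of limit cycles outside the curves, and of limit cycles on just one of them. Our main result excludes all of these.

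\begin{theorem}\label{th:main}
A quadratic system with two different real irreducible invariant algebraic curves has no limit cycles.
\end{theorem}

The curves have to be real, because there are QS with a limit cycle and two complex conjugate invariant lines, see \cite{ALSV}. For complex curves we obtain the following statement.

\begin{cor}\label{co:complex}
If a quadratic system has a limit cycle, then it has at most two invariant algebraic curves irreducible over $\C$. When it has two, they are complex conjugate.
\end{cor}

Liouvillian integrability of QS with an algebraic limit cycle has been studied for particular families, see \cite{CGG,LV1}. The next result covers all of them, known or not.

\begin{cor}\label{co:alg}
If a quadratic system has a limit cycle contained in an irreducible algebraic curve, then it has no other irreducible invariant algebraic curve, real or complex, and it has no Liouvillian first integral.
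\end{cor}

The bound of \cite{GaG} comes from a theorem on {\it generalized invariant curves}. These are given by non constant smooth functions $f:\R^2\to\R$ such that $\X f=kf$, with $k$ a polynomial of degree at most one. Two of them are {\it different} if $|f_1|=\alpha|f_2|^\beta$ holds for no $\alpha,\beta\in\R$. According to \cite[Thm.~1.3]{GaG}, a QS with two different generalized invariant curves has at most $2M+2$ limit cycles, where $M$ is the number of those contained in the curves. Our second result reduces this bound to zero for the class generated by invariant algebraic curves and exponentials of polynomials.

\begin{theorem}\label{th:exp}
A quadratic system with two different generalized invariant curves $f_i=g_i\exp(S_i)$, $i=1,2$, where $g_i$ and $S_i$ are real polynomials, has no limit cycles.
\end{theorem}

Our third result shows that some restriction on the functions is needed.

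\begin{theorem}\label{th:gen}
\begin{enumerate}[(i)]
\item A quadratic system with two generalized invariant curves of class $\mathcal{C}^1$, whose cofactors are linearly independent, has at most $2M+1$ limit cycles.
\item The system
\begin{equation}\label{eq:ex}
\dot x=1-2y-x^2+xy,\qquad \dot y=x(2-x-y)
\end{equation}
has a limit cycle and, for every finite $r\ge1$, it has two generalized invariant curves of class $\mathcal{C}^r$ with linearly independent cofactors, both vanishing only at its focus. Hence the bound in (i) is attained for $M=0$.
\end{enumerate}
\end{theorem}

We do not decide what happens for $\mathcal{C}^\infty$ or analytic generalized curves. Nor do we settle the conjecture that a QS has at most one algebraic limit cycle (see \cite{LV2}), for which the case of several ovals on one irreducible curve remains open.

The key to Theorem \ref{th:main} is a criterion involving three critical points, Theorem \ref{th:sign}. It provides a linear function $g$ to which the method of \cite[Thm.~2.1]{GaG} applies, and it is related to the two point criterion of Chavarriga and Garc\'{\i}a \cite[Thm.~2.4]{CG}. We apply it to a non negative combination of the two curves, the line at infinity and the remaining part of the divergence. Several other ingredients come from earlier work. Averages of cofactors along periodic orbits are used in \cite{GaG}, and their values at critical points in \cite{CGG,Sor}. Cao and Llibre \cite{CaL} combine both with the time average of a cycle and an index count.

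Section \ref{se:pre} contains the tools. Theorem \ref{th:main} and its corollaries are proved in Section \ref{se:main}, and the other two theorems in Sections \ref{se:exp} and \ref{se:gen}.

\section{Preliminary results}\label{se:pre}

In this section we assume that \eqref{eq:qs} has a limit cycle. We write $\dv=P_x+Q_y$, and $P_j,Q_j$ for the homogeneous parts of degree $j$. The polynomials $P$ and $Q$ are coprime, since otherwise the periodic orbits would be those of an affine system. Also $xQ_2-yP_2\not\equiv0$. Otherwise the flow would consist of projective transformations, and such a transformation is the identity if it fixes an oval pointwise.

We identify polynomials of degree at most one with linear forms in $(x,y,z)$. Let $\X^h=P^h\partial_x+Q^h\partial_y$, where $P^h,Q^h$ are the quadratic forms that homogenize $P,Q$. For a real linear form $\ell$, the system is represented in the chart $\ell=1$ of the projective plane by
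\[
\X_\ell=\X^h-(\X^h\ell)\,(x\partial_x+y\partial_y+z\partial_z).
\]
In particular $\X_z=\X$. By {\it critical points} we mean the zeros of these fields in $\C P^2$. Counted with multiplicity there are seven, and at most four are finite. The infinite ones are the zeros of the cubic $xQ_2-yP_2$ on the invariant line $z=0$.

\subsection{The innermost limit cycle}
A periodic orbit of a QS bounds a convex disc containing exactly one critical point. This point has non real eigenvalues, and the rays issuing from it are transversal to the flow in the disc, see \cite{Cop,Ye}. So the return map $\Pi$ on such a ray is analytic on the closed segment from the point to the orbit. For a limit cycle it has finitely many fixed points.

We can therefore fix a limit cycle $\gamma$, of period $T$, which surrounds a focus $O$ and no other periodic orbit. Let $\Delta$ be the closed disc bounded by $\gamma$, and $\Omega$ its interior with $O$ removed. The orbits in $\Omega$ are spirals, so $\Omega$ meets no invariant algebraic curve. Set
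\[
m=\frac1T\int_0^T\gamma(t)\,{\rm d}t\in\Delta,\qquad \delta=\dv(O),\qquad \sigma=\dv(m).
\]
The time average along $\gamma$ of a polynomial $k$ of degree at most one is $k(m)$. In particular $\sigma T$ is the characteristic exponent of $\gamma$. Since $O$ and $\gamma$ cannot both attract or both repel the orbits in $\Omega$,
\begin{equation}\label{eq:ds}
\delta\sigma\le0.
\end{equation}

\begin{lemma}\label{le:line}
\begin{enumerate}[(a)]
\item If a real line $u=0$ meets $\Delta$, then $u=\X u=0$ at some point of $\Delta$.
\item A real line does not meet $\Delta$ if it is invariant, or contains two critical points different from $O$, or passes through a real critical point different from $O$ in the direction of an eigenvector.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Either the line is tangent to $\gamma$, or $\gamma$ crosses it in both directions and $\X u$ changes sign on the chord.

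(b) An invariant line meeting $\gamma$ would contain it. On a non invariant line $u=0$, the quadratic form $\X^hu$ has two zeros counted with multiplicity. Under the remaining hypotheses both lie outside $\Delta$, and we apply (a).
\end{proof}

\subsection{Cofactors at the critical points}
Let $\W$ be the four dimensional real vector space of pairs $w=(k,d)$, where $k$ is a real polynomial of degree at most one and $d\in\R$. In the chart $\ell=1$ we represent $w$ by the function
\[
w_\ell=k-d\,\X^h\ell .
\]
For a critical point $p$ in this chart we put $w(p)=w_\ell(p)$. A change of chart multiplies all these values, and the eigenvalues at $p$, by the same non zero number. At finite points we use the chart $z=1$, so that $w(p)=k(p)$.

The {\it class} of a real invariant curve of degree $d$ and cofactor $k$ is $w=(k,d)$. Then $w_\ell$ is the cofactor of its equation with respect to $\X_\ell$. The line at infinity has class $(0,1)$. A direct computation shows that $(\dv,4)$ is represented by the divergence of $\X_\ell$.

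Let $f_1,f_2$ define different real irreducible invariant curves, with degrees $d_i$ and cofactors $k_i$. Let $C_1,C_2$ be the corresponding complex projective curves and let $C_3$ be the line at infinity. We define
\begin{gather*}
D_1=(k_1,d_1),\qquad D_2=(k_2,d_2),\qquad D_3=(0,1),\\
D_0=(\dv,4)-D_1-D_2-D_3,\qquad k_0=\dv-k_1-k_2.
\end{gather*}
In this section one or both curves may be absent, and then we take $f_i=1$ and $D_i=0$. A {\it separatrix} at a critical point is an irreducible formal invariant branch through it. It has {\it type} $i\in\{1,2,3\}$ if it is a branch of $C_i$, and type $0$ if it belongs to none of these curves.

The next lemma collects standard local facts. See \cite{IY} for the normal forms, and \cite{CGG} for the values of cofactors.

\begin{lemma}\label{le:local}
Let $p$ be a critical point with eigenvalues $\lambda,\mu$, and let $w=\sum_{r=0}^3w_rD_r$.
\begin{enumerate}[(a)]
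\item Each $D_r(p)$ is an integer combination of $\lambda$ and $\mu$.
\item If $\lambda\mu\ne0$ and $\lambda/\mu$ is not a positive rational number, there are exactly two separatrices, which are smooth and transversal. If their types, suitably ordered, are $i$ and $j$, then $w(p)=w_i\lambda+w_j\mu$.
\item If exactly one eigenvalue vanishes and $p$ has multiplicity $n$, there are exactly two separatrices. In suitable formal coordinates they are the weak one $t=0$, of type $i$, and the strong one $s=0$, of type $j$. For a unit $U$ independent of $w$,
\[
w_\ell\equiv U\Big(w_i+\big(w_j+(n-1)w_0\big)s^{n-1}\Big)\pmod{(s^n,t)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lowest order part of a local equation of an invariant curve is an eigenvector of the linear part of $\X_\ell$, acting as a derivation. The eigenvalue is the value of the cofactor at $p$. This gives (a).

In (b) the two separatrices have cofactors with values $\lambda$ and $\mu$, and the divergence is $\lambda+\mu$. The formula follows because $C_1\cup C_2\cup C_3$ is reduced.

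In (c) we use the formal normal form
\[
\X_\ell=U_0\big(s^n\partial_s+t(1+\nu s^{n-1})\partial_t\big),\qquad U_0(0)\ne0.
\]
Modulo $(s^n,t)$, cofactors do not depend on the local equation and the divergence does not depend on the coordinates. With $U=U_0(1+\nu s^{n-1})$, the cofactors of $t$ and $s$ and the divergence are congruent to $U$, $Us^{n-1}$ and $U(1+ns^{n-1})$, respectively.
\end{proof}

\begin{lemma}\label{le:Om}
There are $a,b\in\{0,1,2\}$ such that $k_a(O)=\delta$ and $k_b(m)=\sigma$, while $k_i(O)=0$ for $i\ne a$ and $k_i(m)=0$ for $i\ne b$. For $i=1,2$, we have $a=i$ when $O\in C_i$, and $b=i$ when $\gamma\subset C_i$. In particular, every combination $k$ of $k_0,k_1,k_2$ with non negative coefficients satisfies $k(O)k(m)\le0$.
\end{lemma}

\begin{proof}
The two separatrices at $O$ are conjugate, so they have the same type $a$, and Lemma \ref{le:local}(b) applies.

Singular points of $C_1\cup C_2$ are critical points, so $\gamma$ meets at most one of the curves. If it does not meet $C_i$, integrating $\X\log|f_i|=k_i$ gives $k_i(m)=0$. If $\gamma\subset C_i$, then $f_i$ is a transversal coordinate along $\gamma$, and the multiplier $e^{\sigma T}$ equals $e^{k_i(m)T}$ (see \cite{GiG}). The last assertion follows from \eqref{eq:ds}.
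\end{proof}

\subsection{A criterion with three critical points}
We call a set of critical points {\it admissible} if it is invariant under complex conjugation and does not contain $O$. In the next statement the line at infinity counts as an invariant line.

\begin{theorem}\label{th:sign}
Let $w=(k,d)\in\W$ satisfy $k(O)k(m)\le0$.
\begin{enumerate}[(i)]
\item If $w$ and the class $\Lambda$ of a real invariant line both vanish on an admissible pair, then $w$ is a multiple of $\Lambda$.
\item If $w$ vanishes on an admissible triple, then $w$ is a multiple, possibly zero, of the class of a real invariant line.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $w-d\Lambda=(k',0)$. The invariant line does not meet $\Delta$, so its cofactor vanishes at $O$ and $m$. Hence $k'(O)k'(m)\le0$ and $k'$ has a zero in $\Delta$. It also vanishes on the pair, so $k'=0$ by Lemma \ref{le:line}(b).

(ii) The triple consists of an admissible pair and a real point. If $d=0$, the previous argument gives $k=0$. So we may assume $d=1$. Consider the linear map
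\[
u\longmapsto \X^hu-ku
\]
from real linear forms to real quadratic forms. If $u\ne0$ is in its kernel, then $u=0$ is an invariant line with class $w$ and we are done. Suppose that the map is injective.

At a point $p\in\C^3$ representing a member of the triple we have $\X^h(p)=\rho p$, and $w(p)=0$ means that $k(p)=\rho$. Thus all the forms in the image vanish on the triple. Three distinct points impose independent conditions on conics. Therefore the image is the whole three dimensional space of real quadratic forms vanishing on the triple.

Let $\ell_1=0$ be the line through the pair. It misses $\Delta$ by Lemma \ref{le:line}(b). By convexity there is a real line $\ell_2=0$ through the third point that also misses $\Delta$. Then, for some $u$,
\[
\X u-ku=\ell_1\ell_2,
\]
and the right hand side does not vanish on $\Delta$. By Lemma \ref{le:line}(a), neither does $u$. So on $\Delta$ we have
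\[
k=\X\log|u|-\ell_1\ell_2/u,
\]
where the last term has a constant sign. Evaluating at $O$ and averaging along $\gamma$ we get $k(O)k(m)>0$, a contradiction.
\end{proof}

The following result supplies the triples. Saddles and saddle-nodes are always understood to be real. For a critical point $p$ we write $D(p)=(D_0(p),\dots,D_3(p))$.

\begin{prop}\label{pr:count}
Assume that the span of $k_0,k_1,k_2$ contains all the polynomials of degree at most one that vanish at some fixed point $q\in\Delta$. Then:
\begin{enumerate}[(a)]
\item $D(p)\ne0$ for every critical point $p\ne O$, and $D(p),D(p')$ are linearly independent for every admissible pair $\{p,p'\}$.
\item At a non real critical point the eigenvalues are linearly independent over $\R$. A real critical point is either non degenerate or a saddle-node of multiplicity two.
\item The numbers $n_s$ of saddles, $n_{sn}$ of saddle-nodes and $n_c$ of conjugate pairs of non real critical points satisfy
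\[
n_s+n_{sn}+n_c=3,\qquad n_c\le2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal K$ be the two dimensional space of real linear forms vanishing at $q$. For $k\in\mathcal K$, the pair $(k,0)$ is a real combination of the $D_r$.

(a) If $D(p)=0$, all of $\mathcal K$ vanishes at $p$. Then $p=q\in\Delta$, and so $p=O$. If $D(p)$ and $D(p')$ are dependent, vanishing at both points is at most one real linear condition on $\mathcal K$. (When $p'=\bar p$, dependence means that $D(p)$ is a complex multiple of a real vector.) So a real line contains $p$, $p'$ and $q$, against Lemma \ref{le:line}(b).

(b) By (a) and Lemma \ref{le:local}(a), the eigenvalues at a non real point do not lie on a real line through $0$, and those at a real point do not both vanish. Suppose that a real point has one zero eigenvalue and multiplicity $n\ge3$. By Lemma \ref{le:local}(c), all the $D_r$ are constant multiples of $U$ modulo $(s^2,t)$. So some non zero $k\in\mathcal K$ belongs to $(s^2,t)$. The line $k=0$ contains $q$ and is tangent to the weak separatrix, again contradicting Lemma \ref{le:line}(b).

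(c) The indices of the real critical points add up to $1$, the Euler characteristic of $\R P^2$. So there are $n_s+1$ non degenerate real points of index $+1$. Counting multiplicities, $2n_s+1+2n_{sn}+2n_c=7$. Finally $n_c\le2$, because $O$ and at least one infinite critical point are real.
\end{proof}

\subsection{Relations among the cofactors}

\begin{lemma}\label{le:fi}
Let $g_j$ define different real irreducible invariant curves with cofactors $\kappa_j$. If $\sum\alpha_j\kappa_j+\X S=0$, with $\alpha_j\in\R$ and $S\in\R[x,y]$, then all the $\alpha_j$ vanish and $S$ is constant.
\end{lemma}

\begin{proof}
The function $H=e^S\prod|g_j|^{\alpha_j}$ is constant along orbits. Since $\gamma$ meets at most one of the curves, either $H$ or $1/H$ is continuous near $\gamma$. So $H$ is constant on $\Omega$, and ${\rm d}S+\sum\alpha_j\,{\rm d}g_j/g_j=0$.
\end{proof}

Part (a) of the next lemma is the known relation between inverse integrating factors and return maps, see \cite{GGG} and, for real exponents, \cite{CaL}.

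\begin{lemma}\label{le:iif}
Assume that $\dv=e_1k_1+e_2k_2+\X S$, with $e_i\in\R$ and $S\in\R[x,y]$, and let
\[
\eta=\frac{P\,{\rm d}y-Q\,{\rm d}x}{f_1^{e_1}f_2^{e_2}e^S},
\]
where the signs are chosen so that $f_i>0$ on $\Omega$.
\begin{enumerate}[(a)]
\item Both $O$ and $\gamma$ lie on $C_1\cup C_2$. The exponent $e_i$ of a curve containing one of them is a positive integer.
\item If the exponents are integers, the curve through $O$ has equation $g\bar g=0$, where $g$ is a non real irreducible polynomial with non zero winding number along $\gamma$. The residue of $\eta$ along $g=0$ is not real, and $\gamma$ lies on the other curve.
\end{enumerate}
In particular, the assumption cannot hold unless both curves are present.
\end{lemma}

\begin{proof}
The form $\eta$ is closed and vanishes along orbits. Consider a ray from $O$ and the loop in $\Omega$ formed by an arc of orbit and the segment from $\Pi(s)$ to $s$. The period of $\eta$ on this loop is $\pm\int_s^{\Pi(s)}\eta\ne0$, and it does not depend on $s$. Hence the restriction of $\eta$ to the ray is invariant under $\Pi$.

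(a) Let $s\ge0$ be the distance along the ray to either $O$ or $\gamma$. Let $e$ be the exponent of the curve containing that object, with $e=0$ if there is none. Then $\eta=s^{-\nu}A(s)\,{\rm d}s$, with $A$ analytic and $A(0)\ne0$. Here $\nu=e$ at $\gamma$. At $O$ we have $\nu=2e-1$, because a curve through $O$ has there a node with conjugate tangents. Invariance reads
\begin{equation}\label{eq:ret}
\Pi(s)^{-\nu}A(\Pi(s))\,\Pi'(s)=s^{-\nu}A(s).
\end{equation}
Write $\Pi(s)-s=cs^r+\cdots$, with $c\ne0$ and $r\ge1$. If $r=1$, the leading terms of \eqref{eq:ret} give $\nu=1$. If $r>1$, the terms of relative order $s^{r-1}$ give $\nu=r$. At a focus $r$ is odd. So in both cases $e$ is a positive integer.

(b) Now $\eta$ is single valued and holomorphic on $\C^2\setminus(C_1\cup C_2)$. The first homology group of this set is generated by the meridians of the irreducible components. So the period of $\eta$ on a loop is $2\pi i$ times the sum, over the components, of the residue times the winding number of the defining polynomial.

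On a small circle around $O$, the winding number is zero for real polynomials and for polynomials that do not vanish at $O$. Since the period is not zero, the curve through $O$ splits as $g\bar g=0$ and $g$ has non zero winding number. The residues along $g$ and $\bar g$ are conjugate and the winding numbers are opposite, so the residues are not real. The curve $g\bar g=0$ has finitely many real points. Hence it does not contain $\gamma$, and $g$ has no zeros on $\Delta\setminus\{O\}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:main}

Suppose that the QS has two different real irreducible invariant curves and a limit cycle. We keep the notation of Section \ref{se:pre}. By Lemma \ref{le:fi}, $k_1$ and $k_2$ are linearly independent. So either $k_0,k_1,k_2$ are independent, or
\begin{equation}\label{eq:dep}
\dv=e_1k_1+e_2k_2,\qquad e_1,e_2\in\R.
\end{equation}
We reach a contradiction in each of three cases.

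\medskip
\noindent{\bf Case 1:} $k_0,k_1,k_2$ are linearly independent.

Then $D_0,\dots,D_3$ is a basis of $\W$ and Proposition \ref{pr:count} applies. By its item (c) there is an admissible triple consisting either of three saddles or saddle-nodes, or of one such point and a conjugate pair. By Lemma \ref{le:local}, the element $w=\sum w_rD_r$, with real coefficients, vanishes
\begin{itemize}
\item at a saddle with separatrices of types $i\ne j$, if $w_i=\tau w_j$, where $\tau=-\mu/\lambda>0$;
\item at a saddle with both separatrices of type $i$, or at a saddle-node with weak separatrix of type $i$, if $w_i=0$;
\item at a non real point with separatrices of types $i,j$ and at its conjugate, if $w_i=w_j=0$.
\end{itemize}
So vanishing on the triple is ensured by at most three equations of the forms $w_i=0$ and $w_i=\tau w_j$ with $\tau>0$. Three such equations in four unknowns have a non zero solution. Replacing each entry by its absolute value gives another solution.

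Thus some $w\ne0$ with all $w_r\ge0$ vanishes on the triple. By Lemma \ref{le:Om} and Theorem \ref{th:sign}(ii), $w$ is a non zero multiple of the class $\Lambda$ of an invariant line.

Choose $r$ with $w_r>0$, and an admissible pair contained in the triple. Vanishing on the pair is ensured by at most two equations of the above forms, and we add to them the equation $w'_r=0$. In the same way we get $w'\ne0$, with non negative coefficients and $w_r'=0$, that vanishes on the pair. By Theorem \ref{th:sign}(i), $w'$ is a multiple of $\Lambda$, and hence of $w$. This contradicts $w'_r=0<w_r$.

\medskip
\noindent{\bf Case 2:} \eqref{eq:dep} holds and $e_1,e_2$ are integers.

This case also follows from Lemma \ref{le:iif} and the theorem of Coll, Ferragut and Llibre \cite[Thm.~3]{CFL} that QS with a polynomial inverse integrating factor have no limit cycles. We give a direct proof.

By Lemma \ref{le:iif}(b) we may assume that $f_1=g\bar g$ and $\gamma\subset C_2$. Then $f_2$ is irreducible over $\C$. The closed rational form $\eta$ can be written as
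\[
\eta=a\frac{{\rm d}f_2}{f_2}+b\frac{{\rm d}g}{g}+\bar b\frac{{\rm d}\bar g}{\bar g}+{\rm d}R,\qquad a\in\R,\quad b\notin\R,
\]
with $R$ rational. Its residue $a_\infty$ along $C_3$ is real.

Consider the rational function $\psi=g/\bar g$ on the normalization of $C_2$. Along $\gamma$ it has modulus one and turns at least twice around the unit circle. So $\deg\psi\ge2$. We will show that $\psi$ has at most one zero, counted with multiplicity.

A zero of $\psi$ is a branch $\beta$ of $C_2$, at a point $p$, whose intersection numbers satisfy
\begin{equation}\label{eq:zero}
I(\beta,g)>I(\beta,\bar g).
\end{equation}
The point $p$ lies on two invariant curves, so it is critical, and $p\ne O$. There is at most one conjugate pair of finite non real critical points, and they are simple. A non real infinite critical point is a simple zero of $xQ_2-yP_2$, so it has a non zero eigenvalue. Hence $p$ is real if both eigenvalues vanish. In that case its linear part is not zero, by Lemma \ref{le:line}(b) applied to the line through $p$ and $O$. A non linearizable node has only one separatrix. So three possibilities remain.

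\smallskip
(1) {\it The point $p$ is nilpotent and real.} In real analytic coordinates the field is $t\partial_s+(A(s)+tB(s,t))\partial_t$, with $A\not\equiv0$. Neither axis is invariant. So the invariant branches are given by non zero Puiseux series $t=\varphi(s)$ with $\varphi'=A/\varphi+B(s,\varphi)$. Two different solutions satisfy
\[
\frac{(\varphi_0-\varphi)'}{\varphi_0-\varphi}=-\frac{A}{\varphi_0\varphi}+O(1),
\quad\text{whence}\quad
\ord(\varphi_0-\varphi)=\lim_{s\to0^+}\frac{s|A(s)|}{|\varphi_0(s)\varphi(s)|}.
\]
Let $\varphi_0$ parameterize $\beta$. When $\varphi$ runs over the Puiseux roots of $g$, its conjugate $\bar\varphi$ runs over those of $\bar g$. The formula gives $\ord(\varphi_0-\varphi)=\ord(\varphi_0-\bar\varphi)$. Summing over $\varphi$ contradicts \eqref{eq:zero}.

\smallskip
(2) {\it The point $p$ is a linearizable node with positive rational ratio of eigenvalues.} In local complex coordinates the field is a constant multiple of $n_1s\partial_s+n_2t\partial_t$, with $n_1,n_2$ coprime positive integers. Up to units, the local equations of $g,\bar g,C_2,C_3$ are quasi-homogeneous polynomials, of weighted degrees $N,N',N_2,N_3\ge0$. For generic $c$, the pull-back of $\eta$ to the invariant curve $\tau\mapsto(c\tau^{n_1},\tau^{n_2})$ is defined and is zero. Its residue is
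\[
aN_2+bN+\bar bN'+a_\infty N_3=0.
\]
Taking imaginary parts gives $N=N'$. The intersection number of $\beta$ with an invariant curve not containing it is the weighted degree of that curve times a constant depending only on $\beta$. So \eqref{eq:zero} fails again.

\smallskip
(3) {\it There are exactly two separatrices at $p$, smooth and transversal.} They are $\beta$ and a branch of $g$. So the zero of $\psi$ is simple, $p\notin C_3$ and $\bar g(p)\ne0$. Therefore $p$ is finite and not real, and $g(\bar p)\ne0$. At most one point has these properties.

\smallskip
Hence $\deg\psi\le1$, a contradiction.

\medskip
\noindent{\bf Case 3:} \eqref{eq:dep} holds and one exponent, say $e_2$, is not an integer.

By Lemma \ref{le:iif}(a), $O$ and $\gamma$ lie on $C_1$ and $e_1$ is a positive integer. In particular $C_1$ is irreducible over $\C$. By Lemma \ref{le:Om},
\begin{equation}\label{eq:k12}
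k_2(O)=k_2(m)=0,\qquad k_1(O)k_1(m)\le0.
\end{equation}
So $k_1$ and $k_2$ have a common zero $q$ on the segment from $O$ to $m$. They are independent, and so Proposition \ref{pr:count} applies.

Put $e_3=4-e_1d_1-e_2d_2$, $\eps_0=1$ and $\eps_i=1-e_i$ for $i=1,2,3$. Then \eqref{eq:dep} becomes
\begin{equation}\label{eq:eps}
\sum_{r=0}^3\eps_rD_r=0,\qquad\text{with}\quad \eps_0=1,\quad \eps_1\le0,\quad \eps_2\notin\mathbb Z.
\end{equation}

In any chart, $\eta$ is the form dual to $\X_\ell$ divided by $f_1^{e_1}f_2^{e_2}z^{e_3}$, up to a constant. The exponents are real, so the determinations of $\eta$ differ by factors of modulus one. If $\eps_i=0$, which requires $i\in\{1,3\}$, then $\eta$ has a simple pole along $C_i$. Its residue is locally constant on the complement of a finite set in $C_i$. This complement is connected, so the residue has a constant modulus $\rho_i>0$.

Consider a saddle whose separatrices $s=0$ and $t=0$ have types $i$ and $j$, with $\eps_i=\eps_j=0$. There $\eta$ is a unit times $\lambda(1+\cdots)\,{\rm d}t/t-\mu(1+\cdots)\,{\rm d}s/s$. Therefore
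\begin{equation}\label{eq:mod}
\lambda/\mu=-\rho_j/\rho_i.
\end{equation}

We now apply Lemma \ref{le:local} to the relation \eqref{eq:eps}, and use Proposition \ref{pr:count}(a).

\smallskip
{\it Saddles.} If the types are $i,j$, then $\eps_i\lambda+\eps_j\mu=0$. So either $\eps_i\eps_j>0$ or $\eps_i=\eps_j=0$. In both cases $\lambda/\mu$ is determined by the types, in the second one by \eqref{eq:mod}. If $i=j$ we get $\lambda+\mu=0$ and $D(p)=0$, which is impossible. So $i\ne j$, and the set $\{i,j\}$ determines $D(p)$ up to a factor. Hence each set $\{i,j\}$ occurs for at most one saddle.

\smallskip
{\it Saddle-nodes.} If the weak and strong separatrices have types $i$ and $j$, then $\eps_i=0$ and $\eps_j=-1$. Thus $\{i,j\}=\{1,3\}$, and $i$ is determined by the values of $\eps_1,\eps_3$. Since $i$ determines $D(p)$ up to a factor, $n_{sn}\le1$.

\smallskip
{\it Non real points.} The types $i,j$ are different, because $D(p)$ is not a multiple of a real vector. Since $\lambda/\mu\notin\R$, we have $\eps_i=\eps_j=0$. So $\{i,j\}=\{1,3\}$, the point is at infinity, and $n_c\le1$.

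\smallskip
Suppose first that $\eps_1=\eps_3=0$. Then $n_{sn}=0$, and the only possible types for saddles are $\{0,2\}$ and $\{1,3\}$. The equality $n_s+n_c=3$ forces a saddle and a conjugate pair of types $\{1,3\}$. These are all the critical points at infinity, and $C_2$ passes through none of them. This is absurd, because $C_2$ meets $C_3$.

Hence $\eps_1,\eps_3$ do not both vanish, and $n_c=0$. If there were a saddle-node, the numbers $\eps_r$ would be $1,0,-1,\eps_2$. Only one pair of them has positive product, so $n_s+n_{sn}\le2$, a contradiction.

Therefore there are three saddles, and their types are three different pairs $\{i,j\}$ with $\eps_i\eps_j>0$. Since $\eps_0>0\ge\eps_1$, these are the three pairs in $\{0,2,3\}$ or the three pairs in $\{1,2,3\}$. In the first case $D_1$ vanishes at the three saddles. In the second case $D_0$ does, and $k_0=-\eps_1k_1-\eps_2k_2$ with $\eps_1\ne0$.

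In both cases, \eqref{eq:k12} and Theorem \ref{th:sign}(ii) show that some combination $\alpha_1k_1+\alpha_2k_2$, with $\alpha_1\ne0$, is zero or a multiple of the cofactor of a finite invariant line. This line is not $C_1$, which contains $\gamma$. This contradicts Lemma \ref{le:fi}, and the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{co:complex}]
If an irreducible complex polynomial $g$ defines an invariant curve, then either $g$ is proportional to a real polynomial, or $g\bar g$ defines a real irreducible invariant curve. Now apply Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:alg}]
The curve containing the limit cycle is invariant and has infinitely many real points. So it has a real equation $f_1=0$ that is irreducible over $\C$. By Corollary \ref{co:complex} there is no other irreducible invariant curve.

By the theorems of Singer \cite{Sin} and Christopher \cite{Chr}, a system with a Liouvillian first integral has an inverse integrating factor $\exp(S/G)\prod g_j^{e_j}$. Here $e_j\in\C$, $S$ and $G$ are polynomials, and the $g_j$ and the irreducible factors of $G$ define invariant curves. Taking real parts, in our situation this gives
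\[
\dv=e\,k_1+\X(S/f_1^n),\qquad e\in\R,\quad S\in\R[x,y],
\]
where either $n=0$, or $n\ge1$ and $f_1$ does not divide $S$. The case $n=0$ is excluded by Lemma \ref{le:iif}.

Let $n\ge1$, and argue as in that lemma at the innermost cycle $\gamma$. If $\gamma\not\subset C_1$, then \eqref{eq:ret} holds with $\nu=0$, which is impossible. So $\gamma\subset C_1$. Choose the ray through a point of $\gamma$ where $S\ne0$. On it the invariant form is $s^{-e}\exp(-B(s)s^{-n})A(s)\,{\rm d}s$, with $A,B$ analytic and $A(0)B(0)\ne0$. Hence
\[
\frac{B(\Pi(s))}{\Pi(s)^n}-\frac{B(s)}{s^n}=\log\Pi'(s)-e\log\frac{\Pi(s)}s+\log\frac{A(\Pi(s))}{A(s)}.
\]
If $\Pi(s)-s$ has order $r$, the left hand side has order exactly $r-1-n$, while the right hand side is $O(s^{r-1})$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:exp}}\label{se:exp}

From $\X f_i=k_if_i$ we get $\X g_i=(k_i-\X S_i)g_i$. So the irreducible factors of $g_i$ define invariant curves, and $\deg\X S_i\le1$. Since $f_1$ and $f_2$ are different, one of the following holds:
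\begin{itemize}
\item $g_1g_2$ has two different real irreducible factors;
\item $g_1g_2$ and one of the $S_i$ are both non constant;
\item $1,S_1,S_2$ are linearly independent.
\end{itemize}
Theorem \ref{th:main} covers the first situation, and the next result covers the other two.

\begin{prop}
Assume that a QS has a limit cycle, and that $\deg\X S\le1$ for some non constant $S\in\R[x,y]$. Then every other real polynomial with this property is a combination of $1$ and $S$, and the QS has no invariant algebraic curves.
\end{prop}

\begin{proof}
By Lemma \ref{le:fi}, $K=\X S\ne0$. It vanishes at $m$ and at all the finite critical points.

Suppose that $\deg\X S'\le1$ and that $1,S,S'$ are independent. Then $K$ and $K'=\X S'$ are independent, and both vanish at $O$ and $m$. So $m=O$, and \eqref{eq:ds} gives $\delta=0$. Hence $\dv$ is a combination of $K$ and $K'$, which contradicts Lemma \ref{le:iif}.

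For the second assertion, put $O$ at the origin. The field has a constant direction along any real line on which $P_1Q_2-Q_1P_2$ vanishes. Taking one such line as $x=0$ leads, after a linear change of variables and time, to the classical form (\cite{Ye})
\begin{equation}\label{eq:ye}
\dot x=-y+a_0x+a_1x^2+a_2xy+a_3y^2,\qquad \dot y=x(1+ax+by).
\end{equation}
We claim that we can achieve $a=b=0$.

Suppose first that there is a finite critical point $p\ne O$. It is real, since otherwise the line $K=0$ would contain $p,\bar p$ and $O$. We take the line through $O$ and $p$ as $x=0$, and rescale $S$ so that $K=x$. Then
\[
\X\big((1+by)e^{-bS}\big)=ab\,x^2e^{-bS}.
\]
If $b\ne0$ this gives a monotone function or a non constant analytic first integral, and both exclude limit cycles. So $b=0$. Now $\X(y-S)=ax^2$ forces $a=0$.

Suppose next that $O$ is the only finite critical point and $(a,b)\ne(0,0)$. Then $a_3=0$, and $P$ has no complex zero on the line $1+ax+by=0$.

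If $b=0$, this gives $a_2=-a$. The highest degree part of $S$ is then a first integral of the linear field $(a_1x-ay,\,ax)$, whose determinant is positive. So its trace $a_1$ vanishes. But then $\X(x^2+y^2)=2a_0x^2$, which excludes limit cycles.

If $b\ne0$, we get $a_1b=a_2a$, so $P_2$ and $Q_2$ are proportional. Hence some non zero linear form has a linear derivative. Taking this form as the new $y$, and its derivative as the new $x$, proves the claim.

So $\dot y=x$, and both $O$ and $m$ lie on $x=0$. If there is an invariant algebraic curve, there is a real irreducible one, $f_1=0$. We use Section \ref{se:pre} with $f_2$ absent. By Lemmas \ref{le:fi} and \ref{le:iif}, the polynomials $x=\X y$, $k_1$ and $k_0$ are linearly independent. So the restrictions of $k_0$ and $k_1$ to the line $x=0$ are independent.

This line contains the critical point $p=(0:1:a_3)$. If $a_3\ne0$, then $p$ is a finite saddle, and $k_0(p)k_1(p)\le0$ by Lemma \ref{le:local}(b). If $a_3=0$, in the chart $y=1$ the linear part at $p$ is $(a_2x-z)\partial_x$, and $D_i(p)=k_i(p)$. Then Lemma \ref{le:local}(a),(c) gives $k_0(p)k_1(p)=0$.

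In both cases a non trivial combination of $k_0,k_1$ with non negative coefficients vanishes at $p$. By Lemma \ref{le:Om} it also vanishes somewhere on the segment from $O$ to $m$. So it vanishes on the whole line $x=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:gen}}\label{se:gen}

(i) We refine the argument of \cite[Thm.~1.3]{GaG}. The zero sets of $f_1,f_2$ are invariant, so a limit cycle not contained in them is disjoint from them. The time average of such a cycle is then the unique common zero $q$ of $k_1$ and $k_2$. By convexity all these cycles surround $q$, so they are nested. Their characteristic exponents have the sign of $\dv(q)$.

If $\dv(q)=0$, then $\dv=e_1k_1+e_2k_2$. The flow preserves the area form $|f_1|^{-e_1}|f_2|^{-e_2}{\rm d}x\,{\rm d}y$ near each of these cycles, so they cannot exist. If $\dv(q)\ne0$, they are all hyperbolic with the same stability. Between two consecutive ones there is another limit cycle, which must be contained in the curves. So there are at most $M+1$ limit cycles outside the curves.

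\smallskip
(ii) System \eqref{eq:ex} belongs to Qin's family, and the function $G$ below is the one used for it in \cite[Sec.~4, Case~1]{GaG}. With $f=x^2+y^2-1$ and $G=(2-y)/\sqrt{|f|}$ we have
\[
\X f=-2xf,\qquad \X G=x^2/\sqrt{|f|}\ge0.
\]
The only real finite critical point is $O=(0,1/2)$. It is a repelling focus whose eigenvalues have real part $1/4$. So the unit circle $\gamma$ is a periodic orbit. Since
\[
\X\log(2-y)=\frac{x^2}{2-y}-x,
\]
its time average $m$ has positive abscissa. Hence $m\ne O$, and $\gamma$ is a hyperbolic attracting limit cycle, with $\sigma$ equal to the average of $-2x$.

We claim that $\gamma$ attracts all of $\R^2\setminus\{O\}$. By the monotonicity of $G$, an $\omega$-limit point outside $\gamma$ has its orbit in $x=0$, so it is $O$. Since $O$ repels, an orbit in $\R^2\setminus\{O\}$ that does not tend to $\gamma$ must tend to infinity.

Along such an orbit $G+\sin\theta\to0$, where $\theta$ is the polar angle. So $\theta$ converges, necessarily to a zero of $xQ_2-yP_2=-x(x^2+y^2)$. Outside $\gamma$ we have $G>-1$, and $G$ increases. So the limit direction is the downward one, and eventually $y<-|x|$. In this region $\dot x\ge1$ whenever $x\le0$. Thus $x$ is bounded below, and $\dot f=-2xf$ excludes escape in finite time. Then $x>0$ from some time on, so $f$ decreases. This contradiction proves the claim.

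Let $k$ be a polynomial of degree one with $k(m)=0$ and $4k(O)>r$. Near $\gamma$ there are smooth coordinates $(\vartheta,\rho)\in\R/T\mathbb Z\times\R$ in which $\dot\vartheta=1$ and $\dot\rho=\sigma\rho$. The function
\[
u=\int_0^\vartheta k(t,0)\,{\rm d}t-\int_0^\infty\big(k(\vartheta+t,\rho e^{\sigma t})-k(\vartheta+t,0)\big)\,{\rm d}t
\]
is well defined because $k(m)=0$. It is smooth and satisfies $\X u=k$. By the claim, it extends along the flow to a smooth solution on $\R^2\setminus\{O\}$.

Near $O$, Poincar\'e's theorem gives an analytic complex valued coordinate $\zeta$ with $\dot\zeta=\lambda\zeta$ and $\operatorname{Re}\lambda=1/4$. The equation $\X u_0=k-k(O)$ has an analytic solution there, obtained term by term. The function $\Phi=e^{u-u_0}$ satisfies $\Phi(e^{\lambda t}\zeta)=e^{k(O)t}\Phi(\zeta)$. So its derivatives of order $j$ are $O(|\zeta|^{4k(O)-j})$.

Therefore $e^u$, extended by zero at $O$, is a generalized invariant curve of class $\mathcal{C}^r$, with cofactor $k$, that vanishes only at $O$. Since $m\ne O$, the allowed $k$ form an open half-plane in a two dimensional space, and we can choose two independent ones. \qed

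\end{document}
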